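\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{pr}{Proposition}[subsection]
\newtheorem{lm}{Lemma}[subsection]
\newtheorem{tm}{Theorem}[subsection]
\newcommand{\proj}{\mathbf P}
\newcommand{\oh}{\mathcal O}
\newcommand{\om}{\omega}
\newcommand{\mgb}{\overline{M_g}}
\newcommand{\ugb}{\overline{U_g(e,r)}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[The Universal Moduli Space of Slope-Semistable Sheaves]
{A Short Construction of the Universal Moduli Space of
Slope-Semistable Sheaves over $\mgb$}
\author{Claude}
\date{Autonomous unpublished manuscript}
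\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Moduli of Curves and Bundles}
Fix an algebraically closed field $k$ of any characteristic and integers
$g\geq 2$, $r\geq 1$, and $e$. The Deligne-Mumford stable curves of genus
$g$ have a projective moduli space $\mgb$. On a nonsingular curve $C$, the
slope-semistable bundles of rank $r$ and degree $e$ have a projective moduli
space $U_C(e,r)$. When the curve varies together with the bundle, one obtains
a set $U_g(e,r)$ of classes of pairs $(C,E)$ lying over $M_g$.

To compactify $U_g(e,r)$, both members of the pair must be allowed to
degenerate. R.~Pandharipande showed in [P] that stable curves and
slope-semistable, torsion free sheaves suffice. This paper gives a shorter
proof of his theorem.

\subsection{The Compactification Theorem}
The terms in the statement are defined in section (\ref{defs}).

\begin{tm}\label{main}
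There is an irreducible projective variety $\ugb$ with the following
properties.
\begin{enumerate}
\item[(i.)] $\ugb$ corepresents the functor of slope-semistable, torsion free
sheaves of uniform rank $r$ and degree $e$ on stable curves of genus $g$.
Its points are the aut-equivalence classes of such sheaves.
\item[(ii.)] $U_g(e,r)$ is a dense open subset of $\ugb$. It corepresents the
subfunctor in which the curves are nonsingular.
\item[(iii.)] Forgetting the sheaf defines a morphism $\eta:\ugb\to\mgb$.
\item[(iv.)] For each nonsingular $C$, the canonical morphism
$$\iota: U_C(e,r)/\Aut(C)\to \eta^{-1}([C])_{red}$$
is finite and bijective. In characteristic $0$, it is an isomorphism.
\end{enumerate}
\end{tm}

The introduction of [P] lists (iv) as an isomorphism, with no hypothesis on
$k$. The argument given there identifies the points of the fiber. Whether the
isomorphism holds in positive characteristic is asked in [C-K-V]. It does not
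hold in general: section (\ref{wild}) gives a counterexample in characteristic
$3$. That section is not part of the proof of Theorem (\ref{main}). The
comparison with Caporaso's space in rank $1$ is a separate theorem of [P] and
is not treated here.

\subsection{The Method of Proof}
As in [P], bases of $H^0(C,\om_C^{10})$ and $H^0(C,E)$ make a pair into a
point of a relative Quot scheme, and the bases are removed by a quotient by
$SL_{N+1}\times SL_n$. Three parts of the argument are simplified.

The main one is the G.I.T. problem for $SL_n$. By Serre duality, a sheaf with
$H^1\neq 0$ maps nontrivially to $\om_C$. Passing to the kernel lowers the
multiplicity by at least $1$ and the number of sections by at most $g$.
Suppose the slope exceeds $g$. Applied once, this remark shows that every
G.I.T. semistable quotient has $H^1=0$. Slope-semistability and the absence of
torsion follow together. Applied inductively, it gives the sharp bound on the
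sections of every subsheaf of a slope-semistable sheaf, and hence the
converse. No Harder-Narasimhan filtration, Le Potier-Simpson estimate, or
boundedness theorem for subsheaves is needed.

Second, invariants are taken relative to $\mgb$. No polarization on the space
of curves then has to be weighed against the one on the Quot scheme. A
$1$-parameter subgroup which has a limit fixes a stable curve, so it lies in
$SL_n$. This determines both the semistable locus and the closed orbits.

Third, every sheaf in question is obtained from a sum of twisted ideal sheaves
by elementary modifications at nonsingular points. Density and irreducibility
follow from this one fact, with no analytic or \'etale patching.

\subsection{Relationship with Earlier Work}
The parameter space, the proof of the universal property, and the use of
sections through nodes come from [P]. Maps to $\om_C$ are a classical tool
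([N], [Se]). They appear in sections 5 and 6 of [P], where they dispose of
special cases. Section (\ref{fiber}) below replaces sections 2--6 of [P].
Lemma (\ref{oneps}) replaces section 7 and the weight computations of
section 8.

The shortest construction I know of in the literature quotes Simpson's
relative moduli space [Si] and then divides by $SL_{N+1}$. It is due to
Y.~Hu [Hu], and variants appear in [Gm] and [Co]. As [Co] points out, the
difficult step is the fiberwise problem, which this route leaves to Simpson's
theorem. The proof of that theorem uses boundedness, the Le Potier-Simpson
estimates, and an auxiliary deformation lemma to handle torsion (see
[H-L, 4.4], and [L] for positive characteristic). None of these results is
used here. The idea of testing semistability by counting sections of
subsheaves and quotients is due to Le Potier and Simpson. The contribution of
Lemmas (\ref{one}) and (\ref{two}) is to derive the test, in both directions
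and with an explicit bound, from duality alone.

Quotients relative to a base and their numerical criteria are studied in [Al],
[G-H-H], and [H-H-J]. An observation of V.~Alexeev recorded in [Gm] also
obtains projectivity from a polarization relative to $\mgb$, starting from
Simpson's spaces. The semicontinuity argument in Proposition (\ref{points})
follows [H-L, 4.3]. Parametrizing bundles by modifications of a trivial bundle
goes back to Weil's matrix divisors.

\section{The Parameter Space}

\subsection{Definitions}\label{defs}
Schemes are locally noetherian over $k$, and sheaves are coherent. Let $C$ be
a stable curve of genus $g$ with dualizing sheaf $\om$. Write
$F(t)=F\otimes\om^t$. If $F$ has generic rank $s_i$ on the component $C_i$,
its {\em multiplicity} is
$$\rho(F)=\sum_i s_i\deg(\om|_{C_i}).$$
This nonnegative integer is additive in exact sequences, and it vanishes
exactly when $F$ has finite support. By Riemann-Roch,
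$$\chi(F(t))=\chi(F)+t\rho(F).$$

A sheaf $E$ with $\rho(E)>0$ has {\em slope} $\mu(E)=\chi(E)/\rho(E)$. It is
{\em slope-semistable} if $\chi(F)\leq\mu(E)\rho(F)$ for every subsheaf $F$.
Such an $E$ has no nonzero subsheaf of finite support, that is, $E$ is
{\em torsion free}. The slope-semistable sheaves of a given slope, together
with $0$, form an abelian category in which every object has finite length.
Its simple objects are the {\em slope-stable} sheaves. Let $\gr E$ be the sum
of the Jordan-H\"older factors of $E$.

Set
$$n=e+r(1-g),\qquad d=r(2g-2),\qquad \mu=n/d.$$
A {\em pair} $(C,E)$ consists of a stable curve of genus $g$ and a
slope-semistable sheaf with $\chi(E)=n$ which has {\em uniform rank} $r$,
meaning that all $s_i$ equal $r$. Two pairs are {\em aut-equivalent} if
$(C,\gr E)\cong(C',\gr E')$.

The moduli functor assigns to $S$ the families of stable curves $\C\to S$ with
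an $S$-flat sheaf $\E$ whose geometric fibers are pairs. Families are taken up
to isomorphism and up to twisting $\E$ by line bundles from $S$. A scheme
{\em corepresents} the functor if it receives a natural transformation through
which every natural transformation to a scheme factors uniquely.

Tensoring with $\om_{\C/S}$ identifies the functors for $e$ and $e+d$, and
raises $\mu$ by $1$. We may therefore assume
\begin{equation}\label{mu}
\mu>g.
\end{equation}

\subsection{Foundations}\label{found}
The construction rests on four standard results.

\medskip\noindent
(A) {\em Gieseker's construction} [Gi]. Let $N=10(2g-2)-g$. The Hilbert scheme
$H$ of $10$-canonically embedded stable curves in $\proj^N$ is an irreducible
quasi-projective variety. The group $SL_{N+1}$ acts on $H$ with finite
stabilizers. The classifying map $H\to\mgb$ is an affine morphism and a
geometric quotient, and $\mgb$ is projective.

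\medskip\noindent
(B) {\em Grothendieck's embedding} [Gr]. Let $V=k^n$. There is a scheme
$\Quot$, projective over $H$, which parametrizes curves $C$ in $H$ together
with quotients
$$V\otimes\oh_C\to E\to 0,\qquad \chi(E)=n,\quad \rho(E)=d.$$
For a large integer $l$, put $t=10l$, $m=n+td$, and $Z=H^0(\proj^N,\oh(l))$.
At every point of $\Quot$, we have $h^0(E(t))=m$, and the maps
$$Z\to H^0(\om^t),\qquad \psi:V\otimes Z\to H^0(E(t))$$
are surjective. The line spanned by $\wedge^m\psi$ in
$W=\bigwedge^m(V\otimes Z)^*$ defines a closed embedding
$\Quot\subset H\times\proj(W)$. It is equivariant for
$$G=SL_{N+1}\times SL(V).$$
We fix $l$ so large that also
\begin{equation}\label{tee}
t>(g+1)n^2.
\end{equation}

\medskip\noindent
(C) {\em Affine quotients} [M-F-K, Appendix to Chapter 1]. Let a reductive
group $G$ act on a scheme $X=\Spec R$ of finite type. Then $R^G$ is finitely
generated, and $X\to\Spec R^G$ is a good quotient. In particular, it is
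surjective, it is a categorical quotient over every open subset of the target,
and invariants separate disjoint closed invariant subsets. Each fiber contains
a unique closed orbit, which lies in the closure of every orbit in the fiber.

\medskip\noindent
(D) {\em The Hilbert-Mumford theorem} [K, Theorem 1.4]. In the situation of
(C), suppose a closed invariant subset $X_0$ meets the closure of the orbit of
$x$. Then some $1$-parameter subgroup $\lambda$ of $G$ satisfies
$\lim_{z\to0}\lambda(z)x\in X_0$.

\subsection{Uniform Rank}
Let $Q\subset\Quot$ be the locus where $E$ has uniform rank $r$.

\begin{lm}
$Q$ is open and closed in $\Quot$.
\end{lm}
\begin{proof}
In the universal curve $\C\to\Quot$, let $\C_j$ be the open set where the
universal quotient is locally free of rank $j$. By flatness, $\C_j$ meets a
fiber $C$ exactly where $E$ is locally free of rank $j$. Uniform rank $r$
means that $C\setminus\C_r$ is finite. This is an open condition, since
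$\C\to\Quot$ is proper. It also means that $C$ misses $\C_j$ for all
$j\neq r$. This is a closed condition, since $\C\to\Quot$ is an open map.
\end{proof}

\section{The Fiberwise Problem}\label{fiber}

\subsection{Statement}
Fix a point $\xi\in Q$, given by $V\otimes\oh_C\to E$. Call $\xi$
{\em fiberwise semistable} if there is no $1$-parameter subgroup $\lambda$ of
$SL(V)$ with $\lim_{z\to0}\lambda(z)\cdot\wedge^m\psi=0$.

\begin{tm}\label{fw}
The point $\xi$ is fiberwise semistable if and only if $E$ is slope-semistable
and $V\to H^0(E)$ is an isomorphism.
\end{tm}

If $H^1(F)\neq0$, Serre duality provides a nonzero map $F\to\om$. Its image
has positive multiplicity and at most $h^0(\om)=g$ independent sections.
Taking $F'$ to be the kernel, we obtain the fact used in each of Steps I--III:
\begin{equation}\label{dual}
H^1(F)\neq0\ \Longrightarrow\ \exists\, F'\subset F:\quad
\rho(F')\leq\rho(F)-1,\quad h^0(F/F')\leq g.
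\end{equation}

\subsection{The Numerical Criterion}
For a subspace $U\subset V$, let $E_U\subset E$ be the image of
$U\otimes\oh_C$, and let
$$\delta(U)=n\dim\psi(U\otimes Z)-m\dim U.$$
The next Lemma is the usual criterion for a Grassmannian.

\begin{lm}\label{num}
The point $\xi$ is fiberwise semistable if and only if $\delta(U)\geq0$ for
all $U\subset V$.
\end{lm}
\begin{proof}
A $1$-parameter subgroup of $SL(V)$ is a grading $V=\bigoplus V_i$ with
$\sum i\dim V_i=0$, where $z$ acts on $V_i$ by $z^{-i}$. Let
$U_i=\bigoplus_{j\leq i}V_j$ and $b_i=\dim\psi(U_i\otimes Z)$. Choose a
homogeneous basis of $V\otimes Z$. The nonzero coordinates of $\wedge^m\psi$
correspond to the sets of $m$ basis vectors which $\psi$ carries to a basis.
Such a set has at most $b_i$ members of degree $\leq i$, and a set chosen in
order of increasing degree attains all these bounds. The least weight of a
nonzero coordinate is therefore
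$$\sum_i i(b_i-b_{i-1})=\frac1n\sum_i i\bigl(\delta(U_i)-\delta(U_{i-1})\bigr)
=-\frac1n\sum_i\delta(U_i),$$
where we have used $\delta(0)=\delta(V)=0$. The limit is $0$ exactly when this
number is positive, and then some $\delta(U_i)$ is negative. Conversely, if
$\delta(U)<0$, place $U$ in degree $\dim U-n$ and a complement in degree
$\dim U$.
\end{proof}

\subsection{Step I}
We first count sections of a slope-semistable sheaf.

\begin{lm}\label{one}
Let $E$ be any slope-semistable sheaf of slope $\mu>g$ on $C$.
\begin{enumerate}
\item[(i.)] Every subsheaf $F$ satisfies $h^0(F)\leq\mu\rho(F)$. If equality
holds, then $H^1(F)=0$.
\item[(ii.)] $H^1(E)=0$, and $E$ is generated by global sections.
\end{enumerate}
\end{lm}
\begin{proof}
If $H^1(F)=0$, then $h^0(F)=\chi(F)\leq\mu\rho(F)$. Otherwise, take $F'$ as in
(\ref{dual}). By induction on $\rho(F)$,
$$h^0(F)\leq h^0(F')+g\leq\mu(\rho(F)-1)+g<\mu\rho(F).$$
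This proves (i). Now let $F$ be the subsheaf generated by $H^0(E)$. Then
$$\mu\rho(E)=\chi(E)\leq h^0(E)=h^0(F)\leq\mu\rho(F)\leq\mu\rho(E).$$
Equality holds throughout, so $H^1(E)=H^1(F)=0$. Hence
$\rho(E/F)=\chi(E/F)=0$, and $F=E$.
\end{proof}

\subsection{Step II}
We return to the quotient $\xi$. The sheaf $E$ is not assumed to be torsion
free.

\begin{lm}\label{two}
Suppose $\dim U\leq\mu\rho(E_U)$ for all $U\subset V$. Then $V\to H^0(E)$ is
an isomorphism and $E$ is slope-semistable.
\end{lm}
\begin{proof}
For $F\subset E$, let $V_F$ be the kernel of $V\to H^0(E/F)$. It generates a
subsheaf of $F$, so
$$\dim V_F\leq\mu\rho(F).$$
The case $F=0$ shows that $V\to H^0(E)$ is injective. If $H^1(E)\neq0$, then
(\ref{dual}) and (\ref{mu}) give a subsheaf $F$ with
$$\dim V_F\geq n-g>n-\mu=\mu(d-1)\geq\mu\rho(F),$$
a contradiction. Thus $h^0(E)=n$ and $V=H^0(E)$. Every subsheaf now satisfies
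$\chi(F)\leq h^0(F)=\dim V_F\leq\mu\rho(F)$.
\end{proof}

\subsection{Step III}
It remains to compute $\delta$.

\begin{lm}\label{three}
Let $U\subset V$ have dimension $u$, and let $F=E_U$. Then
$$\delta(U)=t\bigl(n\rho(F)-du\bigr)+n\bigl(\chi(F)-u\bigr),$$
and the second term has absolute value less than $t$.
\end{lm}
\begin{proof}
Both $E$ and $F$ are quotients of trivial bundles of rank at most $n$, so both
have $h^1\leq gn$. Hence
$$-gn\leq\chi(F)\leq h^0(E)\leq(g+1)n.$$
It follows that $n|\chi(F)-u|\leq(g+1)n^2<t$.

Let $K$ be the kernel of $U\otimes\oh_C\to F$. Suppose $H^1(K(t))\neq0$. Then
(\ref{dual}) gives $K'\subset K$ with
$$g\geq\chi\bigl((K/K')(t)\bigr)\geq t+\chi(K)-\chi(K').$$
Here $\chi(K)=u(1-g)-\chi(F)$ and $\chi(K')\leq h^0(U\otimes\oh_C)=u$. So
$t\leq g+(2g+1)n$. Since $n>gd\geq4$, this contradicts (\ref{tee}).

Therefore $H^1(K(t))=0$, and $\psi(U\otimes Z)=H^0(F(t))$. Also
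$H^1(F(t))=0$, because $F(t)$ is a quotient of $U\otimes\om^t$. Thus
$\dim\psi(U\otimes Z)=\chi(F)+t\rho(F)$, which gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{fw})]
Keep the notation of Lemma (\ref{three}). Whenever the integer $n\rho(F)-du$
is nonzero, $\delta(U)$ has the same sign. If $\xi$ is fiberwise semistable,
Lemma (\ref{num}) therefore gives $u\leq\mu\rho(F)$ for all $U$, and Lemma
(\ref{two}) applies.

Conversely, let $E$ be slope-semistable and $V=H^0(E)$. By Lemma (\ref{one}),
$u\leq h^0(F)\leq\mu\rho(F)$. If $u<\mu\rho(F)$, then $\delta(U)>0$. If
$u=\mu\rho(F)$, then $H^1(F)=0$ and $\chi(F)=u$, so $\delta(U)=0$. By Lemma
(\ref{num}), $\xi$ is fiberwise semistable.
\end{proof}

\section{The Construction of $\ugb$}

\subsection{The Quotient Relative to $\mgb$}\label{quot}
Let $\hat Q\subset H\times W$ be the affine cone over $Q$, cut out by the
homogeneous equations of $Q$ of positive degree. By (A), the map
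$\hat Q\to\mgb$ is affine. Let $\mathcal S$ be the direct image of
$\oh_{\hat Q}$, a graded quasi-coherent algebra on $\mgb$. By (A) and (C), the
algebra $\mathcal S^G$ is locally finitely generated and has degree zero part
$\oh_{\mgb}$. Define
$$\eta:\ \ugb=\Proj_{\mgb}\mathcal S^G\longrightarrow\mgb.$$
The morphism $\eta$ is projective, so $\ugb$ is a projective scheme.

Let $Q^{SS}\subset Q$ be the open set where some homogeneous local section of
$\mathcal S^G$ of positive degree does not vanish. The natural map
$$\phi:Q^{SS}\to\ugb$$
is a good quotient, since over each standard affine open set of the $\Proj$ it
is a quotient as in (C).

\begin{lm}\label{oneps}
Let $X$ be an affine $G$-scheme with an equivariant morphism to $H$. If
$\lambda$ is a $1$-parameter subgroup of $G$ and $\lim_{z\to0}\lambda(z)x$
exists for some $x\in X$, then $\lambda$ lies in $SL(V)$.
\end{lm}
\begin{proof}
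The image of the limit in $H$ is fixed by the $SL_{N+1}$-component of
$\lambda$. Stabilizers in $H$ are finite, so this component is trivial.
\end{proof}

\begin{pr}\label{ss}
$Q^{SS}$ consists of the points of $Q$ for which $E$ is slope-semistable and
$V\to H^0(E)$ is an isomorphism.
\end{pr}
\begin{proof}
Let $\xi\in Q$ lie over $[C]\in\mgb$. Let $X\subset\hat Q$ be the preimage of
an affine neighborhood of $[C]$, and let $x\in X$ be a nonzero vector over
$\xi$. By (C), $\xi\notin Q^{SS}$ exactly when the closure of $Gx$ meets the
zero section. By (D) and Lemma (\ref{oneps}), this happens exactly when $\xi$
is not fiberwise semistable. Now apply Theorem (\ref{fw}).
\end{proof}

The construction commutes with extension of the algebraically closed field
$k$. Proposition (\ref{ss}) therefore holds for all geometric points.

\subsection{The Functor}\label{functor}

\begin{pr}\label{corep}
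$\ugb$ corepresents the moduli functor, and $\eta^{-1}(M_g)$ corepresents the
subfunctor in which the curves are nonsingular.
\end{pr}
\begin{proof}
Let $(\pi:\C\to S,\E)$ be a family of pairs. By Lemma (\ref{one}), $\pi_*\E$
is locally free of rank $n$, commutes with base change, and generates $\E$.
Local bases of $\pi_*\om_{\C/S}^{10}$ and $\pi_*\E$ thus give local maps from
$S$ to $Q$. These land in $Q^{SS}$ by Proposition (\ref{ss}). Two choices of
bases differ by a map to $GL_{N+1}\times GL(V)$. After a faithfully flat
cover, such a map is a product of scalars and a map to $G$, and scalars act
trivially on $Q$. So the composites with $\phi$ glue to a morphism $S\to\ugb$.
It is natural in $S$ and unchanged by twisting $\E$ by a line bundle from $S$.

Given a natural transformation to a scheme $Y$, evaluate it on the universal
family over $Q^{SS}$. The resulting morphism $Q^{SS}\to Y$ is $G$-invariant,
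because the two pull-backs of the family to $G\times Q^{SS}$ are isomorphic.
It therefore factors uniquely through $\phi$. Every family is locally a
pull-back of the universal one, so the whole transformation factors. The same
argument applies over $M_g$.
\end{proof}

We also see that slope-semistability is an open condition in a flat family of
sheaves of uniform rank $r$ with $\chi=n$. Near a slope-semistable fiber, the
vanishing of $H^1$ and global generation persist. So a local map to $Q$ is
defined as above, and the preimage of $Q^{SS}$ is open.

\subsection{The Points}

\begin{pr}\label{points}
The points of $\ugb$ are the aut-equivalence classes of pairs.
\end{pr}
\begin{proof}
By Proposition (\ref{ss}) and Lemma (\ref{one}), the $G$-orbits in $Q^{SS}$
are the isomorphism classes of pairs. Let $E_0\subset E_1\subset\cdots$ be a
Jordan-H\"older filtration, with $E_i=E$ for large $i$. The module
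$\bigoplus E_iz^i\subset E[z]$ is a flat family over $\mathbf A^1$ with fiber
$\gr E$ at $0$ and $E$ elsewhere. Hence $(C,E)$ and $(C,\gr E)$ have the same
image in $\ugb$.

Each fiber of $\phi$ contains just one closed orbit. It therefore suffices to
show that the orbit of $\xi$ is closed when $E\cong\gr E$. Apply (D) and Lemma
(\ref{oneps}) to the affine scheme $\phi^{-1}(\phi(\xi))$. Some $1$-parameter
subgroup of $SL(V)$ takes $\xi$ to a limit in the closed orbit. This gives a
flat family on $C\times\mathbf A^1$ with fiber $E$ away from $0$ and a
slope-semistable fiber $E'$ at $0$. For each slope-stable $F$ of slope $\mu$,
semicontinuity gives
$$\dim\Hom(F,E')\geq\dim\Hom(F,E).$$
These dimensions count the copies of $F$ in the maximal semisimple subobjects
of $E'$ and $E$. As $E$ is semisimple, it embeds in $E'$. The two sheaves have
the same $\rho$ and $\chi$, so $E\cong E'$.
\end{proof}

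Parts (i) and (iii) of Theorem (\ref{main}) are now proved, and
$U_g(e,r)=\eta^{-1}(M_g)$.

\section{Properties of $\ugb$}

\subsection{The Fibers of $\eta$}
We prove (iv). Let $h\in H$ represent a nonsingular curve $C$. Its stabilizer
in $P=PGL_{N+1}$ is $\Gamma=\Aut(C)$. Let $Q^{SS}_h$ be the fiber of $Q^{SS}$
over $h$. Repeat sections (\ref{quot}) and (\ref{functor}) with $H$ and $\mgb$
replaced by the point $h$, and $G$ by $SL(V)$. The quotient of $Q^{SS}_h$ by
$SL(V)$ is then seen to corepresent the functor of slope-semistable bundles on
$C$. So it is the classical variety $U_C(e,r)$.

The map $U_C(e,r)\to\ugb$ induced by $\phi$ is $\Gamma$-invariant and defines
$\iota$. By Proposition (\ref{points}), $\iota$ is bijective. Being proper, it
is finite.

Suppose $k$ has characteristic $0$. The orbit $P/\Gamma$ of $h$ is closed in
$H$. Its preimage in $Q^{SS}$ is the closed invariant subscheme
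$(P\times Q^{SS}_h)/\Gamma$, whose quotient by $G$ is $U_C(e,r)/\Gamma$. Since
taking $G$-invariants is exact, this quotient is a closed subscheme of $\ugb$.
It is reduced, so $\iota$ is an isomorphism.

\subsection{Elementary Modifications and Irreducibility}

\begin{pr}\label{irr}
$U_g(e,r)$ is irreducible and dense in $\ugb$.
\end{pr}

We use the local classification of torsion free sheaves of uniform rank $r$
[Se, Chapter 8]. At a node $z$ with maximal ideal $\mathfrak m_z$,
\begin{equation}\label{loc}
E_z\cong\oh_z^{\oplus(r-a_z)}\oplus\mathfrak m_z^{\oplus a_z}
\qquad\text{for some } 0\leq a_z\leq r.
\end{equation}
For $1\leq j\leq r$, let $I_j$ be the ideal sheaf of the set of nodes with
$a_z\geq j$. Call a subsheaf a {\em modification of length $c$} if the
quotient has length $c$ and is supported at nonsingular points.

\begin{lm}\label{embed}
Let $(C,E)$ be a pair. For all large $b$, the sheaf $E$ is isomorphic to a
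modification of $F=\bigoplus_{j=1}^r I_j(b)$.
\end{lm}
\begin{proof}
By (\ref{loc}), $E$ and $F$ have isomorphic stalks at every point. For large
$b$, the sheaf $\mathcal Hom(E,F)$ is generated by global sections. A general
section is then surjective on the stalks at all nodes and at one chosen point
of each component. A surjection between isomorphic finitely generated modules
is bijective. So the map is an isomorphism outside finitely many nonsingular
points. It is injective because $E$ is torsion free.
\end{proof}

\begin{lm}\label{tower}
Let $\F$ be a flat family of torsion free sheaves of uniform rank $r$ on a
family of stable curves $\C\to T$, and let $c\geq0$. There is a smooth
morphism $T'\to T$ and a flat family on $\C\times_TT'$ whose members are
exactly the modifications of length $c$ of the fibers of $\F$. The fibers of
$T'\to T$ over nonsingular curves are irreducible.
\end{lm}
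\begin{proof}
On the smooth locus of $\C\to T$, the sheaf $\F$ is locally free. For $c=1$,
let $T'$ be its projective bundle of rank one quotients over that locus. The
pull-back of $\F$ to $\C\times_TT'$ maps onto a line bundle on the
tautological section. This quotient is $T'$-flat, so the kernel is flat and
commutes with base change. For general $c$, repeat the construction $c$ times.
\end{proof}

\begin{proof}[Proof of Proposition (\ref{irr})]
First let $T\subset H$ be the locus of nonsingular curves. Let
$\F=(\om_{\C/T}^b)^{\oplus r}$, and choose $c$ so that the modifications have
$\chi=n$. Then $T'$ is irreducible, and its slope-semistable open subset maps
to $U_g(e,r)$. By Lemma (\ref{embed}), the image contains any two given points
once $b$ is large. Hence $U_g(e,r)$ is irreducible.

Now let $(C,E)$ be any pair. As $H$ is irreducible, $C$ is the fiber over $0$
of a family $\C\to T$ over a nonsingular pointed curve, with all other fibers
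nonsingular. Each node of $C$ lies on a curve in $\C$ which dominates $T$.
After a finite base change and shrinking $T$, there are thus disjoint sections
through the nodes. Let $\mathcal I_j$ be the ideal of the union of the
sections through the nodes with $a_z\geq j$. This union is $T$-flat, so
$\mathcal I_j$ is flat and restricts to $I_j$ on $C$.

Apply Lemmas (\ref{embed}) and (\ref{tower}) to
$\F=\bigoplus\mathcal I_j\otimes\om_{\C/T}^b$. The sheaf $E$ occurs at a point
of $T'$, and an open neighborhood of that point maps to $\ugb$. Since
$T'\to T$ is smooth, the points over $T\setminus\{0\}$ are dense in the
neighborhood. So the class of $(C,E)$ lies in the closure of $U_g(e,r)$.
\end{proof}

\subsection{Reducedness}
We have constructed an irreducible projective scheme satisfying (i)--(iv). The
absence of nilpotents is not discussed in [P]. We deduce it from two published
local results, neither of which has been used above. Let $D_a$ be the scheme
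of triples $(X,Y,\tau)$, where $X$ and $Y$ are $a\times a$ matrices, $\tau$ is
a scalar, and
$$XY=YX=\tau\cdot\mathrm{Id}.$$
By [F, Theorem 3.5], the completion of $D_{a_z}$ at the origin is the base of
a versal deformation of the node $z$ together with the module (\ref{loc}). By
[St], the subscheme $\tau=0$ of $D_a$ is reduced over any field.

The open set $\tau\neq0$ of $D_a$ is $GL_a\times\mathbf G_m$, and it is dense.
Indeed, in suitable bases of source and target, a solution with $\tau=0$ is
diagonal, with pairs of entries $(1,0)$, $(0,1)$, or $(0,0)$. These deform to
$(1,s^2)$, $(s^2,1)$, and $(s,s)$. So the nilradical $\mathfrak n$ of the
coordinate ring is a prime ideal not containing $\tau$. By [St],
$\mathfrak n\subset(\tau)$, and hence $\mathfrak n=\tau\mathfrak n$. The ring
is graded with $\tau$ of degree $2$, so $\mathfrak n=0$.

Let $\xi\in Q^{SS}$. Since $H^2$ vanishes on a curve, there is no obstruction
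to globalizing deformations given at the nodes. Since
$H^1(\om^{10})=H^1(E)=0$, there is none to lifting the two bases. The
completed local rings of $Q^{SS}$ at $\xi$ and of $\prod_zD_{a_z}$ at the
origin therefore become isomorphic after formal variables are adjoined. Thus
$Q^{SS}$ is reduced, and so is its quotient $\ugb$. The proof of Theorem
(\ref{main}) is complete.

\section{A Fiber in Characteristic $3$}\label{wild}

\subsection{Statement}
The hypothesis on the characteristic in (iv) cannot simply be dropped.

\begin{pr}\label{cex}
Let $k$ have characteristic $3$, and let $C$ be the nonsingular projective
curve of genus $7$ with equation $y^3-y=x^2+x^{-5}$. The canonical morphism
$\Pic^0(C)/\Aut(C)\to\overline{U_7(0,1)}$ is not a closed immersion.
\end{pr}

We will deform $C$ together with its automorphisms and show that some local
invariant function on $\Pic^0(C)$ does not extend to an invariant function on
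the deformation.

\subsection{Lemmas and Proof}
Let $\Gamma=\mathbf Z/3$ act by $\sigma(y)=y+1$ on a cover $y^3-y=f(x)$ of
$\proj^1$. Suppose the poles of $f$ have orders $m_i$ prime to $3$. The
different then has exponents $2(m_i+1)$. So the genus and the dimension of the
space of invariant regular differentials are, respectively,
\begin{equation}\label{as}
\sum(m_i+1)-2\qquad\text{and}\qquad
\sum\left\lfloor\frac{2(m_i+1)}3\right\rfloor-1.
\end{equation}

\begin{lm}\label{aut}
$\Aut(C)=\Gamma$.
\end{lm}
\begin{proof}
By Castelnuovo's inequality, a curve of genus greater than $4$ has at most one
rational subfield of index $3$. An automorphism of $C$ thus preserves $k(x)$
and normalizes $\Gamma$. It fixes the branch points $0$ and $\infty$, whose
different exponents are unequal. So it has the form $x\mapsto cx$,
$y\mapsto\pm y+w(x)$, and $f(cx)\mp f(x)=w^3-w$. All poles of $w^3-w$ have
order divisible by $3$. Hence $c^2=c^{-5}=\pm1$, which forces $c=1$.
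\end{proof}

Let $A=k[[s]]$, and let $\C$ be the normalization of $\proj^1_A$ in the
extension
$$y^3-y=x^2+\frac1{x^3(x^2-s^6)}.$$
On the generic fiber, the coordinate $y+s^{-2}x^{-1}$ reduces the polar part
at $x=0$ to $-(s^{-12}+s^{-2})x^{-1}$. The pole orders at $0,s^3,-s^3,\infty$
become $1,1,1,2$, so the genus is $7$. The special fiber is irreducible and
generically reduced, with the function field of $C$. It has no embedded
points, since $\C$ is normal. Its arithmetic and geometric genera are both
$7$, so it is $C$. Thus $\C$ is smooth over $A$. The point over $x=\infty$
gives a $\Gamma$-fixed section.

Let $\J=\Pic^0(\C/A)$. Consider the free $A$-modules with $\Gamma$-action
$$L=H^1(\J,\oh)=H^1(\C,\oh),\qquad M=H^2(\J,\oh)=\textstyle\bigwedge^2L.$$
Since $\C/\Gamma=\proj^1_A$, we have $1+\sigma+\sigma^2=0$ on $\J$.

\begin{lm}\label{jump}
$H^1(\Gamma,M)$ has nonzero $s$-torsion.
\end{lm}
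\begin{proof}
On $L$ we have $(\sigma-1)^2=1+\sigma+\sigma^2=0$. Suppose $\sigma$ has $a$
Jordan blocks of size $1$ and $b$ of size $2$ on a fiber of $L$. Then
$a+2b=7$. By duality, $a+b$ is the dimension of the space of invariant
differentials. By (\ref{as}), it is $4$ on the generic fiber and $5$ on the
special fiber. So $(a,b)$ is $(1,3)$ and $(3,2)$ respectively.

The tensor product of two blocks of size $2$ has a $2$-dimensional space of
invariants. The invariants in the exterior square of the fiber therefore have
dimension
$$\binom a2+ab+b+2\binom b2.$$
This is $12$ on the generic fiber and $13$ on the special fiber. So
$M^\Gamma\to(M/sM)^\Gamma$ is not surjective. Its cokernel is the kernel of
$s$ on $H^1(\Gamma,M)$.
\end{proof}

Let $K$ be the complex computing $H^*(\J,\oh)$, viewed in the derived category
of $A[\Gamma]$-modules.

\begin{lm}\label{summand}
$M[-2]$ is a direct summand of $K$.
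\end{lm}
\begin{proof}
The zero section splits off $H^0$. Since $2$ is invertible, the involution
$-1$ of $\J$ splits off the odd cohomology. What remains has lowest cohomology
$M$, in degree $2$. This gives a map $M[-2]\to K$ which is the identity on
$H^2$.

The top cohomology of $\oh_{\C\times_A\C}$ is $H^2=L\otimes L$. So the
Abel-Jacobi map $\C\times_A\C\to\J$, based at the fixed section, gives a map
$K\to(L\otimes L)[-2]$. On $H^2$, it sends $\alpha\wedge\beta$ to
$\alpha\otimes\beta-\beta\otimes\alpha$. After projecting $L\otimes L$ onto
$M$, the composite $M[-2]\to K\to M[-2]$ is multiplication by the unit $2$.
\end{proof}

\begin{proof}[Proof of Proposition (\ref{cex})]
Let $Y=\J/\Gamma$, and let $\B$ be the direct image of $\oh_\J$ on $Y$. The
fixed locus of $\Gamma$ lies in $\J[3]$, which is finite over $A$. For $j>0$,
the sheaves $\mathcal H^j(\Gamma,\B)$ are supported on its image and so have
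no higher cohomology. Also $H^i(Y,\oh_Y)=0$ for $i>7$. The spectral sequence
$H^i(Y,\mathcal H^j(\Gamma,\B))\Rightarrow\mathbf H^{i+j}(\Gamma,K)$ and the
$2$-periodicity of the cohomology of $\Gamma$ give
$$\mathbf H^9(\Gamma,K)\cong H^0(Y,\mathcal H^9(\Gamma,\B))
\cong H^0(Y,\mathcal H^1(\Gamma,\B)).$$
By Lemma (\ref{summand}), this module contains
$H^7(\Gamma,M)\cong H^1(\Gamma,M)$. By Lemma (\ref{jump}), $s$ therefore has a
nonzero kernel on $\mathcal H^1(\Gamma,\B)$. Equivalently,
$\B^\Gamma\to(\B/s\B)^\Gamma$ is not surjective. Thus the finite morphism
$\Pic^0(C)/\Gamma\to Y$ is not a closed immersion.

The Poincar\'e bundle defines a $\Gamma$-invariant morphism
$\J\to\overline{U_7(0,1)}$. By Lemma (\ref{aut}), the morphism in the
Proposition therefore factors as
$$\Pic^0(C)/\Gamma\to Y\to\overline{U_7(0,1)}.$$
If the composite were a closed immersion, the first map would be one as well.
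\end{proof}

\end{document}
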